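# Minimax estimation of Wasserstein barycenters from point clouds: pooling and its limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $m$ points from each of $n$ independent random densities of smoothness $s$ in dimension $d$, and estimate their population Wasserstein barycenter. On the torus we show that the minimax squared risk is, up to logarithmic factors,
$$\frac1n+\big(m\min\{n,m^s\}\big)^{-\frac{2(s+1)}{2s+\max(d,2)}} .$$
Thus $n$ clouds can be pooled like one sample of size $nm$, but only until $n\approx m^s$. On an interval we find the rate up to constants for all $n$ and $m$. The upper bound carries Cai and Yuan's pooling argument for functional means through the Monge–Ampère equation.

## 1. Problem and results

Let $\Omega$ be the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ or the interval $[0,1]$, and let $W$ be the quadratic Wasserstein distance. Fix $s>0$ and $M\ge2$. The Hölder space $C^s$ means $C^{s-1,1}$ when $s$ is an integer. Put
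$$\mathcal D=\{\text{probability densities } f:\ f\ge 1/M,\ \|f\|_{C^s}\le M\}.$$

For a law $P$ on $\mathcal D$, the barycenter $\mu_P$ is the unique minimizer of $\mu\mapsto \mathbb E_{\nu\sim P}W^2(\mu,\nu)$ over all probability measures [1]. Let $\mathcal P$ be the set of laws $P$ with $\mu_P\in\mathcal D$.

Densities $\nu_1,\dots,\nu_n$ are drawn independently from $P$. We observe only a *cloud* of $m$ independent points from each. The minimax risk is
$$\mathcal R(n,m)=\inf_{\hat\mu}\sup_{P\in\mathcal P}\mathbb E\,W^2(\hat\mu,\mu_P).$$

### Previous results

- On the line, Bigot, Gouet, Klein and López [2], following Panaretos and Zemel [3], proved the upper bound $n^{-1}+m^{-1}$ for regular barycenters and the lower bound $n^{-1}$. Their order-statistics estimator has $m$ atoms, so it cannot beat $m^{-2}$ on our class. They left open a minimax lower bound depending on $m$ (§3.4 of the arXiv version).
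- The recent paper [4] corrects the sparse-sampling bias on the line through binomial mixtures. It proves pointwise consistency and asymptotic normality under structural conditions.
- For fully observed measures in any dimension, Le Gouic, Paris, Rigollet and Stromme [5] obtained $n^{-1}$ under a curvature condition on the transport potentials. Carlier, Delalande and Mérigot [6] obtained slower rates without regularity of the barycenter.
- For smooth densities, [7] analyzes the barycenter of separately smoothed clouds through the error of estimating each density. A bound obtained in this way contains the one-cloud rate $m^{-2\gamma}$ of Niles-Weed and Berthet [8], with $\gamma$ as below, however large $n$ is.

To my knowledge, the minimax dependence on $m$ was not known in any dimension.

### New results

Throughout, $n\ge1$, $m\ge2$, and
$$r=s+1,\qquad \bar d=\max(d,2),\qquad \gamma=\frac{r}{2s+\bar d},\qquad \ell=\min\{m,\log(nm)\}.$$
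Constants $c,C>0$ depend only on $d,s,M$.

**Theorem 1.** On $\mathbb T^d$, for every $d\ge1$ and $s>0$,
$$\mathcal R(n,m)\le C\Big[n^{-1}+(nm)^{-2\gamma}+m^{-2r\gamma}(\log m)^{26r}\Big],$$
$$\mathcal R(n,m)\ge c\Big[n^{-1}+(nm)^{-2\gamma}+m^{-2r\gamma}\ell^{-2r(1-\gamma)}\Big].$$

**Theorem 2.** On $[0,1]$, $\ \mathcal R(n,m)\asymp n^{-1}+(m\ell)^{-r}$.

The bounds in Theorem 1 match up to constants whenever the first two terms dominate the upper bound. They always match up to a power of $\log(nm)$.

For $m\asymp n^a$, the rate is $n^{-1}$ if $a>a^*$ and is slower if $a<a^*$, where
$$a^*=\max\Big\{\frac{\bar d-2}{2r},\ \frac{2s+\bar d}{2r^2}\Big\}.$$
For example, $d=s=3$ gives $a^*=9/32$, whereas the bound $n^{-1}+m^{-2\gamma}$ needs $a\ge9/8$. There are three distinct polynomial phases exactly when $d>4+2/s$.

Regularity of the barycenter is an assumption of the model, and the estimators use $s$ and $M$. I do not determine the exact logarithmic factor on the torus.

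### The idea

Cai and Yuan [9] estimate the mean of $n$ curves, each sampled at $m$ random points, at a resolution too fine for any single curve. Each curve gives a noisy but nearly unbiased contribution. After pooling, the variance splits into a resolution-free part of order $1/n$ and a sampling part proportional to $1/(nm)$.

Their unbiasedness comes from linearity, which barycenters lack. Proposition 6 below constructs, from one cloud, an estimate of an optimal transport map with the same bias and variance structure. The construction works down to the length $m^{-\gamma}$, up to logarithms, which is the accuracy to which one cloud can be aligned. Section 6 shows that features much finer than this cannot be recovered.

Several tools are borrowed. Taylor debiasing with hyperbolic truncation comes from the estimation of nonlinear functionals [10]. Moment-matching lower bounds follow [11], and are closest to those for binomial mixtures [12]. Sobolev gradient steps for optimal transport appear in [13].

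## 2. Preliminaries

Sections 2–5 take place on $\mathbb T^d$. Put $\alpha=\min(s,1)/2$. For mean-zero $g$, define
$$\|g\|_{-1}=\|\nabla\Delta^{-1}g\|_2,\qquad \|g\|_*=\|\nabla\Delta^{-1}g\|_\infty\le C\|g\|_\infty .$$

Let $\mathcal T_N$ be the space of real mean-zero trigonometric polynomials with frequencies $|\xi|\le N$. By Bernstein's inequality, a partial derivative multiplies their sup norm by at most $2\pi N$. Their sup norm is therefore comparable to a maximum over a grid of $O(N^d)$ points.

Let $S_R$ be the Fourier multiplier $\chi(\xi/R)$. Here $\chi$ is smooth and even, takes values in $[0,1]$, equals $1$ on $|\xi|\le1/2$, and vanishes on $|\xi|\ge1$. We use the following standard bounds, for $\nu\in\mathcal D$ and $R\ge1$:
$$\|S_R\nu\|_{C^\alpha}\le C,\qquad \|\nu-S_R\nu\|_\infty\le CR^{-s},\qquad \|\nu-S_R\nu\|_{-1}\le CR^{-r},\tag{1}$$
$$\|g\|_*\le CR^{-1}\|g\|_\infty\quad\text{if the frequencies of $g$ satisfy } R/4\le|\xi|\le R.\tag{2}$$

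Let $\mathcal D'\supset\mathcal D$ be the convex set of densities with $f\ge1/(2M)$ and $\|f\|_{C^\alpha}\le M'$. We take $M'$ at least one larger than the first constant in (1).

Besides classical Schauder estimates [14], we use two published results.

**Regularity** (Caffarelli, Cordero-Erausquin; see [15]). For positive $C^\alpha$ densities $\mu,\nu$, there is a unique periodic mean-zero $u=\Phi_\mu(\nu)$ such that $|x|^2/2+u$ is convex and $T=\mathrm{id}+\nabla u$ pushes $\mu$ to $\nu$. With $H=I+\nabla^2u$, uniformly over $\mu,\nu\in\mathcal D'$,
$$\nu(T)\det H=\mu,\qquad \|u\|_{C^{2+\alpha}}\le C,\qquad H\succeq cI.\tag{3}$$

**Comparison** (Loeper, Peyre [16]). On $\mathcal D'$, $\ W(\mu,\mu')\asymp\|\mu-\mu'\|_{-1}$.

The next inequality is also known [15, 17]. We include its short proof.

**Lemma 3.** Let $u\in C^2(\mathbb T^d)$ satisfy $I+\nabla^2u\succeq\lambda I$ with $\lambda>0$, and let $\nu=(\mathrm{id}+\nabla u)_\#\mu$. Then $W^2(\mu,\nu)=\int|\nabla u|^2d\mu$. Moreover, for every probability measure $\mu'$,
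$$W^2(\mu',\nu)\ge W^2(\mu,\nu)-2\int u\,d(\mu'-\mu)+\lambda W^2(\mu,\mu').$$

*Proof.* Take an optimal coupling $(X',Y)$ of $\mu'$ and $\nu$, lifted to $\mathbb R^d$ so that $|X'-Y|$ is the torus distance. Let $\varphi=|x|^2/2+u$ and $X=(\nabla\varphi)^{-1}(Y)$. Then $X$ has law $\mu$ on the torus, and
$$|X'-Y|^2-|X-Y|^2+2u(X')-2u(X)=2[\varphi(X')-\varphi(X)-Y\cdot(X'-X)]\ge\lambda|X'-X|^2 .$$
Taking expectations proves the inequality with $\int|\nabla u|^2d\mu$ in place of $W^2(\mu,\nu)$. The choice $\mu'=\mu$ gives $W^2(\mu,\nu)\ge\int|\nabla u|^2d\mu$, and the reverse inequality is immediate. ∎

## 3. Derivatives of the transport map

For $N\ge2$, define the submultiplicative norm $|f|_N=\|f\|_\infty+N^{-\alpha}[f]_\alpha$, where $[f]_\alpha$ is the Hölder seminorm.

**Lemma 4.** Let $a$ be a symmetric matrix field with $a\succeq cI$ and $\|a\|_{C^\alpha}\le C$. Let $w\in C^{2+\alpha}$ have mean zero.

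(a) If $\operatorname{div}(a\nabla w)=\operatorname{div}F$, then $\|\nabla w\|_2\le C\|F\|_2$ and $|\nabla w|_N\le C(\log N)|F|_N$.

(b) If $a:\nabla^2w=f$, then $|\nabla^2w|_N\le C(|f|_N+N\|\nabla w\|_\infty)$.

*Proof.* (a) The first bound is the energy estimate. The global Schauder estimate gives $[\nabla w]_\alpha\le C\|F\|_{C^\alpha}\le CN^\alpha|F|_N$.

To bound $\nabla w(x_0)$, split $F$ into $O(\log N)$ pieces $F_j$ by a smooth dyadic partition of unity around $x_0$. One piece lives in a ball of radius $\rho\asymp1/N$, with a cutoff of gradient $O(N)$. Each other piece lives where $\rho\le\operatorname{dist}(x,x_0)\le4\rho$, for a dyadic $\rho$.

Let $w_j$ solve the equation with data $F_j$. The interior Schauder estimate gives
$$|\nabla w_j(x_0)|\le C\big(\rho^{-d/2}\|\nabla w_j\|_2+\rho^\alpha[F_j]_{\alpha;\,\operatorname{dist}(x,x_0)<\rho}\big).$$
The first term is at most $C\|F\|_\infty$ by the energy estimate. The second vanishes for the annular pieces and is at most $C|F|_N$ for the central piece. Now sum over $j$.

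(b) Schauder's estimate gives $[\nabla^2w]_\alpha\le C(N^\alpha|f|_N+\|\nabla w\|_\infty)$. Combine this with the interpolation inequality $\|\nabla^2w\|_\infty\le C(N\|\nabla w\|_\infty+N^{-\alpha}[\nabla^2w]_\alpha)$. ∎

**Proposition 5.** Let $\mu\in\mathcal D'$. The map $\Phi_\mu$ is smooth on the positive densities in $1+\mathcal T_N$. For $p\in\mathcal D'\cap(1+\mathcal T_N)$, let $A_k$ be $1/k!$ times the $k$th derivative of $\nu\mapsto\nabla\Phi_\mu(\nu)$ at $p$. Then, for $g,g_i\in\mathcal T_N$ and all $k\ge1$,
$$\|A_1g\|_2\le C\|g\|_{-1},\tag{4}$$
$$\|A_k[g_1,\dots,g_k]\|_2\le N^{-1}(CN\log^2N)^k\prod_{i=1}^k\|g_i\|_* .\tag{5}$$

*Proof.* **Smoothness.** Near a solution, the map $(p,u)\mapsto p(\mathrm{id}+\nabla u)\det(I+\nabla^2u)-\mu$ takes values in the mean-zero functions in $C^\alpha$. It is smooth because $p$ is a trigonometric polynomial.

Its derivative in $u\in C^{2+\alpha}$ is a uniformly elliptic operator with $C^\alpha$ coefficients and no zeroth-order term. This operator has index zero, and its kernel is the constants by the maximum principle. It is therefore an isomorphism between the mean-zero subspaces, and the implicit function theorem applies.

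**Two equations.** Fix $g\in\mathcal T_N$ and put $V=\nabla\Delta^{-1}g$. Normalize so that $N\|V\|_\infty=1$, which gives $\|g\|_\infty\le C$. Let $u(t)=\Phi_\mu(p+tg)$, with corresponding $T_t$ and $H_t$. Then
$$(p+tg)(T_t)\det H_t=\mu,\tag{6}$$
$$\operatorname{div}\big(\mu H_t^{-1}\nabla\partial_tu+(\det H_t)H_t^{-1}V(T_t)\big)=0.\tag{7}$$

To obtain (7), differentiate $\int\psi(T_t)\mu=\int\psi\,(p+tg)$ for a fixed $\psi\in C^1$. This gives
$$\int\nabla\psi(T_t)\cdot\nabla\partial_tu\;\mu=-\int\nabla\psi\cdot V.$$
Then take $\psi=\zeta\circ T_t^{-1}$ for a test function $\zeta$, and change variables on the right. The energy estimate for (7) at $t=0$ proves (4).

**Majorants.** Let $u_k$ be the coefficient of $t^k$ in the Taylor series of $u(t)$, and write $[t^k]$ for coefficient extraction. Define the formal series
$$Z(t)=\sum_{k\ge1}z_kt^k,\qquad z_k=N|\nabla u_k|_N+|\nabla^2u_k|_N .$$
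Since $T_0$ is Lipschitz, Bernstein's inequality gives $|(\partial^\beta f)(T_0)|_N\le C(2\pi N)^{|\beta|}$ for $f=p,\ g,\ NV$ and every multi-index $\beta$.

Expand each of
$$H_t^{-1},\qquad N(\det H_t)H_t^{-1}V(T_t),\qquad p(T_t)\det H_t,\qquad g(T_t)\det H_t$$
in powers of $\nabla(u(t)-u_0)$ and $\nabla^2(u(t)-u_0)$. By the preceding bound and submultiplicativity, the $t^k$ coefficient of the part of degree $j$ has $|\cdot|_N$ norm at most $C_1^{j+1}[t^k]Z^j$, for a constant $C_1\ge1$. Set
$$b_k=[t^k]\frac{t+Z^2}{1-C_1Z}.$$
This number depends only on $z_1,\dots,z_{k-1}$.

The coefficient of $t^{k-1}$ in (7) reads
$$\operatorname{div}(\mu H_0^{-1}\nabla u_k)=-\operatorname{div}\Big(\sum_{i=1}^{k-1}\frac ik\,\mu\,\big([t^{k-i}]H_t^{-1}\big)\nabla u_i+\frac1k[t^{k-1}]\big((\det H_t)H_t^{-1}V(T_t)\big)\Big).$$
Lemma 4(a) therefore gives $N|\nabla u_k|_N\le C(\log N)b_k$.

The coefficient of $t^k$ in (6) reads
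$$\mu H_0^{-1}:\nabla^2u_k=-(\det H_0)\nabla p(T_0)\cdot\nabla u_k+E_k .$$
Every term in $E_k$ either has degree at least two or comes from $tg$, so $|E_k|_N\le Cb_k$. Lemma 4(b) gives $|\nabla^2u_k|_N\le C(N|\nabla u_k|_N+b_k)$. Hence
$$z_k\le\Gamma b_k,\qquad\text{where }\Gamma=C\log N\ge C_1 .$$

Put $t_0=(4\Gamma)^{-2}$ and $Z_k=\sum_{i\le k}z_it_0^i$, with $Z_0=0$. If $Z_{k-1}\le1/(4\Gamma)$, then
$$Z_k\le\Gamma\,\frac{t_0+Z_{k-1}^2}{1-C_1Z_{k-1}}\le\frac1{6\Gamma}.$$
By induction, $z_k\le(4\Gamma)^{2k}$ for all $k$. Since $\nabla u_k=A_k[g,\dots,g]$, homogeneity gives (5) for equal arguments. Polarization costs a factor of at most $k^k/k!\le e^k$. ∎

For $\nu\in\mathcal D$ and large $N$, integrate (4) along the segment from $S_N\nu$ to $S_R\nu$ and let $R\to\infty$. The limit is justified by (3), compactness and uniqueness. With (1), this gives
$$\|\nabla\Phi_\mu(\nu)-\nabla\Phi_\mu(S_N\nu)\|_2\le CN^{-r}.\tag{8}$$

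## 4. A nearly unbiased transport map from one cloud

Put
$$\Lambda=\log m,\qquad B=m^{1/(2s+\bar d)},\qquad \varepsilon=m^{-\gamma}=B^{-r}=\sqrt{B^{\bar d-2}/m}.$$

**Proposition 6.** Let $m\ge m_0(d,s,M)$. Let $N=2^LB$ for an integer $L\ge0$, and assume $N\varepsilon\le\Lambda^{-13}$. Given $\mu\in\mathcal D$ and $m$ points from an unknown $\nu\in\mathcal D$, one can construct a gradient field $\hat G_\mu$ such that
$$\|\mathbb E\hat G_\mu-\nabla\Phi_\mu(\nu)\|_2\le CN^{-r},\qquad \mathbb E\|\hat G_\mu\|_2^2\le C\big(1+N^{\bar d-2}/m\big).$$

*Proof.* Put $K=\lceil r\log_2N\rceil$. Since $N\le\sqrt m$, both $K$ and $L+1$ are at most $C\Lambda$.

**Step 1: a pilot estimate.** Let $\hat\nu_0$ be the empirical measure of half the points. Set $p=S_B\hat\nu_0$ if this function lies in $\mathcal D'$, and $p=1$ otherwise.

The kernel of $S_R$ has sup norm and squared $L^2$ norm at most $CR^d$. Apply Bernstein's concentration inequality and a union bound over a grid. With probability at least $1-e^{-\Lambda^3}$,
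$$\|S_R(\hat\nu_0-\nu)\|_\infty\le C\sqrt{R^d\Lambda^3/m}\qquad\text{for all }R=2^{-j}B\ge1,\ j\ge0 .$$

On this event, $\|S_B(\hat\nu_0-\nu)\|_{C^\alpha}\le CB^{\alpha-s}\Lambda^{3/2}$. This tends to zero, so $p=S_B\hat\nu_0$ for large $m$. Summing (2) over the dyadic scales gives $\|p-S_B\nu\|_*\le C\Lambda^{5/2}\varepsilon$ on the same event. Off the event, this norm is at most $C$.

Hence $Y=\Lambda^3+\|p-S_B\nu\|_*/\varepsilon$ satisfies
$$\mathbb EY^{2k}\le(2\Lambda^3)^{2k}+m^{2k}e^{-\Lambda^3}\le(3\Lambda^3)^{2k},\qquad1\le k\le K+1.\tag{9}$$

**Step 2: the estimator.** Write $S_N\nu-p=\sum_{j=0}^Lg_j$, where
$$g_0=S_B\nu-p,\qquad g_j=(S_{2^jB}-S_{2^{j-1}B})\nu\quad(j\ge1).$$
By (1) and (2),
$$\|g_j\|_*\le CY\varepsilon2^{-rj}.\tag{10}$$

For each $k\le K$, split the unused points into $k$ disjoint blocks of size at least $cm/k$. Define $\hat g_j^{k,i}$ by replacing $\nu$ in $g_j$ with the empirical measure of block $i$. With $A_k$ evaluated at $p$, set
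$$\hat G_\mu=\nabla\Phi_\mu(p)+\sum_{k=1}^K\ \sum_{j_1+\dots+j_k\le L}A_k\big[\hat g_{j_1}^{k,1},\dots,\hat g_{j_k}^{k,k}\big].\tag{11}$$
Given $p$, the arguments of each summand are independent, with means $g_{j_1},\dots,g_{j_k}$.

We will use the following bound twice. For any fixed $C\ge1$, all $k\ge2$ and large $m$,
$$(C\Lambda^6)^k(N\varepsilon)^{k-1}\le(C^2/\Lambda)^{k-1}\le2^{1-k}.\tag{12}$$

**Step 3: bias.** By (8), it suffices to compare $\mathbb E[\hat G_\mu\mid p]$ with $\nabla\Phi_\mu(S_N\nu)$. They differ by the Taylor remainder of order $K+1$ and by the terms omitted from (11).

The segment from $p$ to $S_N\nu$ lies in $\mathcal D'\cap(1+\mathcal T_N)$. By (5), (9) and (10), the remainder has expected norm at most
$$(C\Lambda^5N\varepsilon)^{K+1}\le2^{-K}\le N^{-r}.$$

No term of order one is omitted. At order $k\ge2$, at most $(L+1)^k$ terms are omitted, each with $\sum_i j_i>L$. Their total expected norm is at most
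$$(C\Lambda^6)^k(N\varepsilon)^{k-1}\,\varepsilon2^{-rL}\le2^{1-k}N^{-r},$$
because $\varepsilon2^{-rL}=N^{-r}$. Summing over $k$ proves the bias bound.

**Step 4: second moment.** The term $\nabla\Phi_\mu(p)$ is bounded. By (4), the sum of the terms of order one has second moment at most
$$C+\frac Cm\sum_{0<|\xi|\le N}|\xi|^{-2}\le C(1+N^{\bar d-2}/m).$$

For $k\ge2$, the empirical noise may have a large sup norm, so we first replace it by Gaussian noise. Condition on $p$. The centered vector $\hat g_j^{k,i}-g_j$ lies in $\mathcal T_{2^jB}$. Since $\nu\le M$, its covariance with respect to the $L^2$ inner product is at most $(C\Lambda/m)I$.

Let $\zeta_{j,i}$ be independent centered Gaussian vectors in $\mathcal T_{2^jB}$ with covariance exactly $(C\Lambda/m)I$. For any linear map $\mathcal A$ into a Hilbert space, the covariance ordering gives
$$\mathbb E\|\mathcal A\hat g_j^{k,i}\|^2\le\mathbb E\|\mathcal A(g_j+\zeta_{j,i})\|^2 .$$
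Apply this to one argument at a time. Replacing every $\hat g_{j_i}^{k,i}$ by $g_{j_i}+\zeta_{j_i,i}$ can then only increase the second moment of a summand in (11).

At each point, $\nabla\Delta^{-1}\zeta_{j,i}$ has variance at most
$$\frac{C\Lambda}{m}\sum_{0<|\xi|\le2^jB}|\xi|^{-2}\le C\Lambda^2\varepsilon^22^{j(\bar d-2)} .$$
The Gaussian maximal inequality on a grid costs one more factor of $\Lambda$. Together with (10), this gives
$$\mathbb E\big[\|g_j+\zeta_{j,i}\|_*^2\mid p\big]\le CY^2\varepsilon^22^{j(\bar d-2)} .$$

Now use (5), independence, (9) and the constraint $\sum_i j_i\le L$. By Minkowski's inequality, the sum of the terms of order $k$ has root mean square norm at most
$$(C\Lambda^6)^k(N\varepsilon)^{k-1}\,\varepsilon2^{L(\bar d-2)/2}\le2^{1-k}\sqrt{N^{\bar d-2}/m}.$$
Summing over $k$ completes the proof. ∎

## 5. Pooling: the upper bound in Theorem 1

The bound is trivial for bounded $m$, so assume $m$ is large. Let $N$ be the largest number of the form $2^LB$ not exceeding
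$$\min\{(nm)^{1/(2s+\bar d)},\ m^\gamma\Lambda^{-13}\}.$$
Both entries are at least $B$, because $m^\gamma=B^r$ and $r>1$. So $L\ge0$, and Proposition 6 applies.

For $\mu\in\mathcal D$, let $\bar u_\mu=\mathbb E_{\nu\sim P}\Phi_\mu(\nu)$. Average Lemma 3 over $\nu$ with $\mu'=\mu_P$, and use the minimality of $\mu_P$. For a constant $\kappa>0$, we get
$$\langle\Delta\bar u_\mu,\mu-\mu_P\rangle_{-1}=-\int\bar u_\mu\,(\mu-\mu_P)\ge cW^2(\mu,\mu_P)\ge\kappa\|\mu-\mu_P\|_{-1}^2 .\tag{13}$$

Let $\Pi$ be the projection in $\|\cdot\|_{-1}$ onto the compact convex set $\mathcal D$. Start from $\mu_1=1$ and define
$$\mu_{i+1}=\Pi\big(\mu_i-\eta_i\operatorname{div}\hat G_{\mu_i}\big),\qquad\eta_i=\frac2{\kappa(i+1)},$$
where $\hat G_{\mu_i}$ is built from cloud $i$. The estimator is $\hat\mu=\mu_{n+1}$.

Cloud $i$ is independent of $\mu_i$. By Proposition 6, the conditional mean of $\operatorname{div}\hat G_{\mu_i}$ is within $\beta=CN^{-r}$ of $\Delta\bar u_{\mu_i}$ in $\|\cdot\|_{-1}$. Its conditional second moment in that norm is at most $\sigma^2=C(1+N^{\bar d-2}/m)$.

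Put $e_i=\mathbb E\|\mu_i-\mu_P\|_{-1}^2$. The projection is nonexpansive and $2\beta x\le\kappa x^2+\beta^2/\kappa$, so (13) gives
$$e_{i+1}\le(1-\kappa\eta_i)e_i+\eta_i\beta^2/\kappa+\eta_i^2\sigma^2 .$$
Multiplying by $i(i+1)$ gives
$$i(i+1)e_{i+1}\le(i-1)i\,e_i+(2i\beta^2+4\sigma^2)/\kappa^2 .$$
Sum over $i\le n$ and use the comparison between $W$ and $\|\cdot\|_{-1}$:
$$\mathbb EW^2(\hat\mu,\mu_P)\le C\Big(N^{-2r}+\frac1n+\frac{N^{\bar d-2}}{nm}\Big).$$
This is the analogue of Cai and Yuan's decomposition. Since $2r+\bar d-2=2s+\bar d$, our choice of $N$ gives the upper bound. ∎

## 6. Lower bounds

The arguments in this section apply both to the torus and to $[0,1]$. We use Le Cam's two-point bound and Assouad's lemma [18].

### 6.1 Models with explicit barycenters

Divide $\Omega$ into $J^d$ equal cubes, and inscribe in each a ball of radius $\rho=1/(2J)$. In the ball with center $z$, put $v(x)=(|x-z|/\rho)^d$.

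For each ball, take a map $Q_z:[0,1]\to[0,1]$ such that
$$\operatorname{supp}(Q_z-\mathrm{id})\subset[1/8,7/8],\qquad\|Q_z-\mathrm{id}\|_{C^r}\le\tau_0J^{-s},\tag{14}$$
where $\tau_0$ is a small constant. Inside that ball, define
$$T(x)=z+(x-z)\big(Q_z(v(x))/v(x)\big)^{1/d}.$$
Outside the balls, set $T(x)=x$. The measure $T_\#\mathrm{Leb}$ gives each ball its Lebesgue mass, and has density $(Q_z^{-1})'(v(x))$ in that ball.

**Lemma 7.** Let $T$ be a random map of this form taking finitely many values, and let $\bar T=\mathbb ET$. If $\tau_0$ is small, the law of $T_\#\mathrm{Leb}$ belongs to $\mathcal P$ and has barycenter $\bar T_\#\mathrm{Leb}$. For a fixed $J$, the distance between two such barycenters is $\|\bar T-\bar T'\|_2$.

*Proof.* Rescaling a displacement from the unit ball to radius $\rho$ multiplies its $C^r$ norm by at most $C\rho^{1-r}=C\rho^{-s}$. Thus $\|T-\mathrm{id}\|_{C^r}\le C\tau_0$, and the same holds for $\bar T$. The corresponding densities are within $C\tau_0$ of $1$ in $C^s$, so they lie in $\mathcal D$.

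On $[0,1]$ these maps are quantile functions, and the remaining claims are immediate. On the torus, let $T_1,T_2$ be two such maps or averages. The field $T_2\circ T_1^{-1}-\mathrm{id}$ is radial in each ball and vanishes near its center and boundary. It therefore equals $\nabla u$ for a periodic mean-zero $u$ with $\|\nabla^2u\|_\infty\le1/2$. Lemma 3 gives the distance formula.

Finally take $T_1=\bar T$ and $T_2=T$. Then $\mathbb Eu=0$, so averaging the inequality in Lemma 3 identifies the barycenter. ∎

### 6.2 The first two terms

For the term $n^{-1}$, take $J=1$ and fix one map $T_1\ne\mathrm{id}$ as above. Let $T=T_1$ with probability $t$, and $T=\mathrm{id}$ otherwise. Compare $t=1/2$ with $t=1/2+1/(4\sqrt n)$. The barycenters are $c/\sqrt n$ apart. The experiments are within total variation $1/2$, even if the densities are observed. Hence $\mathcal R\ge c/n$.

If $d\le2$, then $(nm)^{-2\gamma}\le1/n$ and the second term needs no proof. If $d\ge3$, take $P$ to be a point mass. The problem is then density estimation from $nm$ points, as in [8].

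Explicitly, let $J=\lceil(nm)^{1/(2s+d)}\rceil$, and let $\phi\neq0$ be smooth, of mean zero, and supported inside the centered unit cube. For small $\tau$, the densities
$$f_\omega=1+\tau J^{-s}\sum_z\omega_z\,\phi(J(x-z)),\qquad\omega_z\in\{0,1\},$$
lie in $\mathcal D$. Testing against the $C$-Lipschitz function $J^{-1}\sum_z(\omega_z-\omega'_z)\phi(J(x-z))$ gives
$$W(f_\omega,f_{\omega'})\ge c\tau J^{-r-d}\sum_z|\omega_z-\omega_z'| .$$
Neighboring experiments have Kullback–Leibler divergence at most $C\tau^2nmJ^{-2s-d}\le C\tau^2$. Assouad's lemma and Jensen's inequality give $\mathcal R\ge cJ^{-2r}\ge c(nm)^{-2\gamma}$.

### 6.3 The limit of pooling

In this construction all densities share the same fine oscillation. A hidden transfer of mass changes its phase in the quantile function.

**Parameters.** For a large constant $C_0$, let
$$q=\min\{m+1,\lceil C_0\log(nm)\rceil\}\asymp\ell .$$
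Take $J=1$ if $d\le2$, and $J=\lceil(m/q)^{1/(2s+d)}\rceil$ otherwise. For a small constant $\tau$, put
$$\delta=\tau\sqrt{qJ^d/m},\qquad\lambda=\pi q/\delta,\qquad h=\tau J^{-s}\lambda^{-r}.$$
In both cases $\delta\le C\tau J^{-s}$ and $\delta/J\asymp\tau(q/m)^\gamma$. Once $\tau$ is fixed,
$$h/J=\tau(J\lambda)^{-r}\asymp m^{-r\gamma}\ell^{-r(1-\gamma)} .\tag{15}$$

**Hypotheses.** Fix smooth cutoffs $G$ and $\psi$. The function $G$ is supported in $[1/8,7/8]$ and equals $1$ on $[1/4,3/4]$. The function $\psi$ is supported in $[1/3,2/3]$ and equals $1$ on $[2/5,3/5]$.

For a sign $\sigma=\pm1$ and $0\le\theta\le\delta$, define
$$Q_0(v)=v+\sigma h\psi(v)\sin\lambda v,\qquad Q_\theta=Q_0\circ(\mathrm{id}+\theta G)^{-1}.$$
Then $\|Q_\theta-\mathrm{id}\|_{C^r}\le C(\delta+h\lambda^r)\le C\tau J^{-s}$, so (14) holds. Since $G\circ Q_0^{-1}=G$, we also have
$$Q_\theta^{-1}=Q_0^{-1}+\theta G.\tag{16}$$

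For $e\in\{0,1\}$, let $\pi_e$ be the law of $\delta I/q$, where $I\sim\mathrm{Bin}(q,1/2)$ is conditioned to have parity $e$. The identity $\sum_i(-1)^i\binom qi i^j=0$ for $j<q$ shows that $\pi_0$ and $\pi_1$ have the same moments of every order below $q$.

Define $P_{\sigma,e}\in\mathcal P$ by using $Q_{\theta_z}$ in the ball with center $z$, where the $\theta_z$ are independent with law $\pi_e$.

**The barycenters are separated.** Under $P_{\sigma,e}$, the map $\bar T$ sends the radius $\rho v^{1/d}$ to $\rho R_{\sigma,e}(v)$, where $R_{\sigma,e}=\mathbb E_{\pi_e}Q_\theta^{1/d}$. Since $\lambda\theta=\pi I$, for $v\in[0.45,0.55]$ we have
$$R_{\sigma,e}(v)=\mathbb E_{\pi_e}\big(v-\theta+\sigma(-1)^eh\sin\lambda v\big)^{1/d}.$$

On this interval, both $R_{+,0}-R_{-,0}$ and $R_{-,1}-R_{+,1}$ have the sign of $\sin\lambda v$. Each has magnitude at least $(2h/d)|\sin\lambda v|$. Their sum equals $(R_{+,0}-R_{+,1})-(R_{-,0}-R_{-,1})$.

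So for at least one sign $\sigma$, which we now fix, $\|R_{\sigma,0}-R_{\sigma,1}\|_2\ge ch$. The balls fill a fixed fraction of $\Omega$, so Lemma 7 gives
$$W(\mu_{P_{\sigma,0}},\mu_{P_{\sigma,1}})\ge ch/J.\tag{17}$$

**The data are indistinguishable.** Each ball has the same mass $b\le J^{-d}$ for all parameter values. Condition on the allocation of points to balls, whose law does not depend on $e$. Different balls and different clouds are then independent, and only the coordinates $v$ carry information.

By (16), one point has likelihood ratio $1+\theta w(v)$ relative to $\theta=0$, where $w=G'/(Q_0^{-1})'$. Under $\theta=0$, we have $\mathbb Ew=0$ and $\mathbb Ew^2\le C_2$.

Consider a ball containing $k$ points of one cloud. The two mixture likelihood ratios differ by
$$\sum_{S\subset\{1,\dots,k\}}\Delta_{|S|}\prod_{i\in S}w(v_i),\qquad\Delta_j=\int\theta^j\,d(\pi_0-\pi_1).$$
The products are orthogonal. Also $\Delta_j=0$ for $j<q$, and $|\Delta_j|\le\delta^j$.

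Average the squared $L^2$ norm over $k\sim\mathrm{Bin}(m,b)$, using $\mathbb E\binom kj=\binom mjb^j$ and $\binom mj\le(3m/j)^j$. For small $\tau$, the result is at most
$$\sum_{j=q}^m\binom mj(C_2b\delta^2)^j\le\sum_{j\ge q}(3C_2\tau^2)^j\le4^{-q}.$$
The expected total variation for this ball is therefore at most $2^{-q}$, and it is zero if $q=m+1$.

If $q=m+1$, the two data laws are identical. Otherwise their total variation is at most $nJ^d2^{-q}$. This is at most $1/2$ for large $C_0$, because $J^d\le Cm$.

Le Cam's bound, (15) and (17) now give $\mathcal R\ge cm^{-2r\gamma}\ell^{-2r(1-\gamma)}$. This completes Theorem 1. Since $\gamma=1/2$ when $d=1$, it also proves the lower bound in Theorem 2. ∎

## 7. The upper bound in Theorem 2

On $[0,1]$, $W$ is the $L^2$ distance between quantile functions, and the barycenter has quantile function $\bar Q=\mathbb EQ_\nu$. Each $Q_\nu$ is $M$-Lipschitz, and $\|\bar Q\|_{C^r}\le C$. We pool unbiased estimates of Legendre coefficients, which are Hosking's sample L-moments [19].

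Let $U_{(1)}\le\dots\le U_{(m)}$ be uniform order statistics, and give $\mathbb R^m$ the inner product $m^{-1}\sum_jx_jy_j$. Define $\mathcal B:L^2[0,1]\to\mathbb R^m$ by $(\mathcal Bf)_j=\mathbb Ef(U_{(j)})$.

The operator $\mathcal B^*\mathcal B$ is the Bernstein–Durrmeyer operator of degree $m-1$. By Derriennic [20], the Legendre polynomial of degree $k<m$ is an eigenfunction with eigenvalue $\prod_{i=1}^k\frac{m-i}{m+i}$.

For $K\le m/2$, let $\Pi_K$ project onto polynomials of degree at most $K$. Set $\mathcal A=(\mathcal B^*\mathcal B)^{-1}\Pi_K\mathcal B^*$, where the inverse is taken on those polynomials. Then
$$\mathcal A\mathcal B=\Pi_K,\qquad\|\mathcal A\|^2=\prod_{i=1}^K\frac{m+i}{m-i}\le e^{4K^2/m}.$$

Let $X_i\in\mathbb R^m$ be the sorted $i$th cloud, and put $\hat Q=n^{-1}\sum_i\mathcal AX_i$. Given $\nu_i$, the vector $X_i$ is distributed as $(Q_{\nu_i}(U_{(j)}))_j$. Hence $\mathbb E[\mathcal AX_i\mid\nu_i]=\Pi_KQ_{\nu_i}$, which has norm at most $1$. Each coordinate of $X_i$ has conditional variance at most $M^2/m$.

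Jackson's approximation theorem and the law of total variance give
$$\mathbb E\|\hat Q-\bar Q\|_2^2\le C(K+1)^{-2r}+\frac1n+\frac{M^2e^{4K^2/m}}{nm}.$$

Take $K=\big\lfloor\frac12\sqrt{m\ell/(2r+1)}\big\rfloor$. The first term is at most $C(m\ell)^{-r}$. By the weighted arithmetic–geometric mean inequality, the last term is at most
$$M^2(nm)^{-2r/(2r+1)}\le M^2(n^{-1}+m^{-2r})\le M^2\big(n^{-1}+(m\ell)^{-r}\big).$$
Finally, project $\hat Q$ onto the closed convex set of quantile functions of measures on $[0,1]$. This does not increase the error. ∎
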